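\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Fourier inequalities in weighted Lorentz spaces for all indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0<p,q<\infty$ we determine the weights for which the Fourier coefficient map takes $\Gamma_p(w)$ or $\Lambda_p(w)$ boundedly into $\Gamma_q(u)$ or $\Lambda_q(u)$. The conditions are explicit, and no monotonicity or growth assumption is placed on the weights. Necessity comes from a pointwise converse to the Jodeit--Torchinsky estimate: every decreasing function that the estimate allows for $f$ is dominated, up to an absolute constant, by the rearranged Fourier coefficients of a function equimeasurable with $f$. The corresponding problem for the Fourier transform on $\R^n$ is solved as well. Applications are given to $L\log L$ and to Lorentz--Zygmund spaces near $L^2$.
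\end{abstract}
\maketitle

\section{Introduction}

Identify the circle $\T$ with $[0,1)$ and, for $f\in L^1(\T)$, let
\[
\hat f(n)=\int_0^1e^{-2\pi inx}f(x)\,dx,\quad n\in\Z.
\]
We are concerned with the weights $u$ and $w$ for which
\begin{equation}\label{GG}
\|\hat f\|_{\Gamma_q(u)}\le C\|f\|_{\Gamma_p(w)},\quad f\in L^1(\T),
\end{equation}
and with the three variants of this inequality in which one or both of the $\Gamma$-spaces is replaced by the corresponding $\Lambda$-space.

For the Fourier transform, inequalities of this kind were studied by Benedetto and Heinig \cite{BH} and by Sinnamon \cite{FTLS,japan}. For Fourier series, Rastegari and Sinnamon \cite[Theorem 4.5]{RS} characterized (\ref{GG}) in the range $0<p\le2\le q<\infty$. Their criterion tests a family of averaging operators on the functions $\min(z^{-2},t^{-2})$. They made it explicit when $q=2$, and also, for $p\le q$ and $q\ge2$, under a growth hypothesis on $u$. In all of this work sufficiency comes from the estimate of Jodeit and Torchinsky \cite{JT},
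\begin{equation}\label{JTintro}
\int_0^t\hat f^*(s)^2\,ds\le D^2\int_0^t\bigg(\int_0^{1/s}f^*\bigg)^2ds,\quad t>0.
\end{equation}

There have been two closely related developments since then. Kerman, Rawat and Singh \cite{KRS} treated rearrangement-invariant targets, $\Gamma$-spaces among them, that are interpolation spaces between $L^2$ and $L^\infty$. Saucedo and Tikhonov \cite{ST} proved that, for a wide class of spaces, the Fourier operator is bounded if and only if every sublinear operator of type $(1,\infty)$ and $(2,2)$ is bounded. Their proof uses duality and factorization, and it requires some power of the target to be normable. Thus it applies to $\Gamma_q(u)$ for $q\ge1$, but not to a general $\Lambda_q(u)$, which need not be a vector space. They also found explicit conditions for Fourier inequalities between Lebesgue spaces with monotone weights. In the present setting these correspond to the map from $\Lambda_p(w)$ to $\Lambda_q(u)$ with $p\ge1$, $u$ decreasing and $w$ increasing.

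Here we remove the restrictions on both the indices and the weights. Theorem \ref{main} gives the best constant in each of the four inequalities, for all $0<p,q<\infty$, up to factors that depend only on $p$ and $q$. The answer is the sum of two explicit expressions of Hardy type. It does not depend on whether the target is $\Gamma_q(u)$ or $\Lambda_q(u)$. Even in the range considered in \cite{RS} it simplifies the criterion: for $p\le2\le q$, inequality (\ref{GG}) holds if and only if
\begin{equation}\label{simple}
\sup_{1\le x\le y}\frac{\big(\int_0^yu\big)^{1/q}}{\sqrt{xy}\,\|\chi_{(0,1/x)}\|_{\Gamma_p(w)}}<\infty.
\end{equation}

The key step is that (\ref{JTintro}) has a pointwise converse. If $a\ge0$ is decreasing and
\begin{equation}\label{dom}
\int_0^ta(s)^2\,ds\le\int_0^t\bigg(\int_0^{1/s}f^*\bigg)^2ds,\quad t>0,
\end{equation}
then Theorem \ref{converse} produces a function $g$ with $g^*=f^*$ and $\hat g^*\ge2^{-16}a$ everywhere. The test functions of \cite[Section 3]{RS} give an approximate statement of this kind when $f$ is a characteristic function. When $f$ is constant, the statement is a rearranged form of the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}. For rearrangement-invariant spaces over $\T$ and $\Z$ it implies the theorem of Saucedo and Tikhonov, with no convexity hypothesis.

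Section \ref{QC} contains a Hardy-type lemma for sequences, and two lemmas that pass between Lorentz norms and sequences. The converse to (\ref{JTintro}) is proved in Section \ref{NC}. The weight characterization is in Section \ref{WC}, which ends with the analogous result for the Fourier transform, Theorem \ref{Rn}. Specific weights are considered in Section \ref{App}.

We write $L^+$ for the non-negative measurable functions on $(0,\infty)$ and put $\|h\|_{p,w}=(\int_0^\infty|h|^pw)^{1/p}$. The words increasing and decreasing are used in the weak sense, and $0\cdot\infty=0$. Unless something else is said, the constants implied by $\lesssim$ and $\approx$ depend only on $p$ and $q$.

\subsection{Lorentz Spaces}
For a function $f$ on a $\sigma$-finite measure space, $f^*$ is its right-continuous decreasing rearrangement on $(0,\infty)$ and $f^{**}(t)=\frac1t\int_0^tf^*$; see \cite{BS}. The integers carry counting measure. In particular, if $|\hat f(n)|\ge\eta$ for $L$ values of $n$, then $\hat f^*(t)\ge\eta$ for $t<L$. For $w\in L^+$,
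\[
\|f\|_{\Lambda_p(w)}=\|f^*\|_{p,w}\quad\text{and}\quad\|f\|_{\Gamma_p(w)}=\|f^{**}\|_{p,w}.
\]

From now on $0<p,q<\infty$ and $u,w\in L^+$. The domain space $Y$ is either $\Gamma_p(w)$ or $\Lambda_p(w)$. An index $\kappa$ and the fundamental function $\varphi(x)=\|\chi_{(0,x)}\|_Y$ keep track of the two cases:
\begin{align*}
Y=\Gamma_p(w):&\quad\kappa=p,\quad\varphi(x)^p=\int_0^xw(t)\,dt+x^p\int_x^\infty w(t)\,\frac{dt}{t^p};\\
Y=\Lambda_p(w):&\quad\kappa=1,\quad\varphi(x)^p=\int_0^xw(t)\,dt.
\end{align*}
Let $U(t)=\int_0^tu$. We assume throughout that
\begin{equation}\label{nondeg}
U(t)<\infty\ \text{ for }t>0,\qquad0<\varphi(x)<\infty\ \text{ for }0<x\le1.
\end{equation}
This only excludes degenerate cases. For $\Gamma_p(w)$ the second condition says that $w\ne0$ and the space is not $\{0\}$. For $\Lambda_p(w)$ it says that $w$ is integrable on $(0,1)$ and does not vanish near $0$. If the second condition holds and the first does not, the Fourier inequality fails for a trigonometric polynomial.

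Finally, set
\[
Sf(t)=\int_0^{1/t}f^*(s)\,ds.
\]
The function $Sf$ is decreasing and $tSf(t)$ is increasing. If $f\in L^1(\T)$, then $Sf$ is constant on $(0,1]$. Let $\D(f)$ be the set of decreasing $a\in L^+$ that satisfy (\ref{dom}). Note that $a(0+)\le Sf(1)$ whenever $f\in L^1(\T)$ and $a\in\D(f)$.

\section{Sequences and Quasi-Concave Functions}\label{QC}

For $0<r,s\le\infty$ define $e(r,s)\in(0,\infty]$ by $1/e(r,s)=\max(1/r-1/s,0)$. For finite sequences, H\"older's inequality and its converse say that
\begin{equation}\label{holder}
\max\{\|\sigma x\|_r:\|x\|_s=1\}=\|\sigma\|_{e(r,s)}.
\end{equation}
Four such exponents will occur:
\[
\rho=e(q,p),\quad p_1=e(\kappa,p),\quad p_2=e(2,p),\quad q_2=e(q,2).
\]

The following notation lets us treat $p\le q$ and $q<p$ together. Let $\Phi$ and $\Psi$ be functions from a common set into $[0,\infty]$. If $p\le q$, so that $\rho=\infty$, put $[\Phi,\Psi]=\sup_t\Phi(t)\Psi(t)$. If $q<p$, let $[\Phi,\Psi]^\rho$ be the area of the plane set
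\[
\bigcup_t\,(0,\Phi(t)^\rho)\times(0,\Psi(t)^\rho).
\]
The bracket is symmetric, is homogeneous in each argument, and commutes with increasing limits. If for each $t$ there is a $t'$ with $\Phi(t)\le c\Phi'(t')$ and $\Psi(t)\le c\Psi'(t')$, then $[\Phi,\Psi]\le c^2[\Phi',\Psi']$. With $m(y)=\sup\{\Psi(t):\Phi(t)>y\}$ and $\sup\emptyset=0$, we have
\begin{equation}\label{layer}
[\Phi,\Psi]=\sup_{y>0}ym(y)\ \text{ if }p\le q,\qquad[\Phi,\Psi]^\rho=\int_0^\infty m(y)^\rho\,d(y^\rho)\ \text{ if }q<p.
\end{equation}
Suppose that the common set is $(0,\infty)$, that $\Phi$ is finite and increasing with $\Phi(0+)=0$, and that $\Psi$ is decreasing and right continuous. Then a change of variable in (\ref{layer}) gives the Lebesgue--Stieltjes integral
\begin{equation}\label{stieltjes}
[\Phi,\Psi]^\rho=\int_0^\infty\Psi^\rho\,d(\Phi^\rho),\quad q<p.
\end{equation}

We make repeated use of a standard fact about geometric weights.

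\begin{lem}\label{geom}
Let $0<\theta<1$ and $0<r,s\le\infty$. If $x_k\ge0$ and $y_j=\|(\theta^{|j-k|}x_k)_k\|_r$ for $j,k\in\Z$, then $\|y\|_s\le c\|x\|_s$, where $c$ depends only on $\theta$, $r$ and $s$.
\end{lem}
\begin{proof}
We have $y_j\le\|(\theta^{|k|/2})_k\|_r\sup_k\theta^{|j-k|/2}x_k$. This settles the case $s=\infty$. Otherwise, bound the $s$th power of the supremum by the sum of the $s$th powers, and sum over $j$.
\end{proof}

When $s=\infty$ the next lemma is the known characterization of the discrete Hardy inequality. We also need the case $r=s=2$. The proof uses the blocking technique; see \cite{GE,GP}.

\begin{lem}\label{hardy}
Let $0<r,s\le\infty$, and let $\sigma_j>0$ and $\tau_j\ge0$ for $j$ in a finite set of consecutive integers. Let $C$ be the least constant such that $\|\tau z\|_q\le C\|x\|_p$ for all non-negative $x$ and $z$ satisfying
\begin{equation}\label{constraint}
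\|z_i\|_{\ell^s(i\le j)}\le\|\sigma_kx_k\|_{\ell^r(k\le j)}\quad\text{for every }j.
\end{equation}
Then $C\approx[\Phi,\Psi]$, with constants depending only on $p$, $q$, $r$ and $s$, where
\[
\Phi_j=\|\sigma_k\|_{\ell^{e(r,p)}(k\le j)}\quad\text{and}\quad\Psi_j=\|\tau_i\|_{\ell^{e(q,s)}(i\ge j)}.
\]
\end{lem}
\begin{proof}
The sets $I_n=\{j:2^n<\Phi_j\le2^{n+1}\}$, $n\in\Z$, divide the index set into consecutive intervals, some of which are empty. Let $\lambda_n=2^n\|\tau\|_{\ell^{e(q,s)}(I_n)}$. The decreasing function $m$ of (\ref{layer}) satisfies
\[
2^nm(2^n)=\|2^{n-l}\lambda_l\|_{\ell^{e(q,s)}(l\ge n)},
\]
so Lemma \ref{geom} gives $[\Phi,\Psi]\approx\|(2^nm(2^n))_n\|_\rho\approx\|\lambda\|_\rho$. It remains to prove that $C\approx\|\lambda\|_\rho$.

Suppose (\ref{constraint}) holds and let $\xi_n=\|x\|_{\ell^p(I_n)}$. By (\ref{holder}), $\|\sigma x\|_{\ell^r(I_n)}\le2^{n+1}\xi_n$. Hence
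\[
\|z\|_{\ell^s(I_n)}\le2^{n+1}\eta_n,\quad\text{where }\eta_n=\|2^{l-n}\xi_l\|_{\ell^r(l\le n)}.
\]
Two more applications of (\ref{holder}), followed by Lemma \ref{geom}, give
\[
\|\tau z\|_q\le2\|\lambda\eta\|_q\le2\|\lambda\|_\rho\|\eta\|_p\lesssim\|\lambda\|_\rho\|x\|_p.
\]

For the lower bound, let $\xi_n\ge0$ be arbitrary when $I_n\ne\emptyset$, and zero otherwise. This time put $\eta_n=\|2^{l-n}\xi_l\|_{\ell^s(l\le n)}$. By (\ref{holder}) we can choose $z$ so that, for each $n$,
\[
\|z\|_{\ell^s(I_n)}=2^n\xi_n\quad\text{and}\quad\|\tau z\|_{\ell^q(I_n)}=\lambda_n\xi_n.
\]
For each non-empty $I_n$ we can also choose $x^{(n)}\ge0$, supported on $\{k\le\min I_n\}$, with $\|x^{(n)}\|_p=1$ and $\|\sigma x^{(n)}\|_r>2^n$. Let $x=\max_n\eta_nx^{(n)}$. If $j\in I_n$, the left side of (\ref{constraint}) is at most $2^n\eta_n$ and the right side is at least $2^n\eta_n$. Therefore
\[
\|\lambda\xi\|_q=\|\tau z\|_q\le C\|x\|_p\le C\|\eta\|_p\lesssim C\|\xi\|_p,
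\]
and (\ref{holder}) shows that $\|\lambda\|_\rho\lesssim C$.
\end{proof}

A function $\psi\in L^+$ is quasi-concave if $\psi(y)$ is increasing and $\psi(y)/y$ is decreasing. Its least concave majorant $\tilde\psi$ satisfies $\psi\le\tilde\psi\le2\psi$, by \cite[Proposition 2.5.10]{BS}. If $\psi(0+)=0$ and $\psi$ is constant on $[1,\infty)$, then $\tilde\psi$ has the same two properties. In that case,
\begin{equation}\label{concave}
\tilde\psi(y)=\int_0^y\tilde\psi'(s)\,ds=\int_{(0,1]}\min(y,s)\,d\nu(s),
\end{equation}
where $\nu=-d\tilde\psi'$ is a positive measure. As in \cite{ECF} and \cite[Section 2]{RS}, this representation is our means of handling $\Gamma$-norms.

Let $G_k=2^{-k}/\varphi(2^{-k})$ for $k\ge0$. For a non-negative sequence $b=(b_k)_{k\ge0}$, write $b/G=(b_k/G_k)_{k\ge0}$ and
\[
R_j=\|b_k\|_{\ell^\kappa(k\ge j)},\qquad T_j=\|2^{k/2}b_k\|_{\ell^2(k\le j)}.
\]
The next two lemmas allow us to replace functions in $Y$ by sequences that are subject to no monotonicity condition.

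\begin{lem}\label{down}
For each $f\in L^1(\T)$ there is a sequence $b$ such that $\|b/G\|_p\lesssim\|f\|_Y$ and
\[
\int_0^{2^j}(Sf)^2\lesssim2^jR_j^2+T_j^2,\quad j\ge0.
\]
\end{lem}
\begin{proof}
We begin by choosing a measure $\mu$ on $(0,1]$. If $Y=\Lambda_p(w)$, define it by $\mu((x,1])=f^*(x)^p$. If $Y=\Gamma_p(w)$, apply (\ref{concave}) to the quasi-concave function $\psi(y)=(\int_0^{y^{1/p}}f^*)^p$ and change variables, to get $\mu$ satisfying
\[
\bigg(\int_0^xf^*\bigg)^p\le\int\min(x,s)^p\,d\mu(s)\le2\bigg(\int_0^xf^*\bigg)^p,\quad x>0.
\]
In both cases Tonelli's theorem gives $\int\varphi^p\,d\mu\le2\|f\|_Y^p$. Let $b_0=0$ and
\[
b_k=2^{-k}\mu\big((2^{-k},2^{1-k}]\big)^{1/p},\quad k\ge1.
\]
Since $\varphi$ is increasing, $\|b/G\|_p^p\le2\|f\|_Y^p$.

Put $d_i=2^{-i}\mu((2^{-i},1])^{1/p}=\|2^{k-i}b_k\|_{\ell^p(k\le i)}$. We claim that
\begin{equation}\label{Sfj}
Sf(2^j)\lesssim d_j+R_j.
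\end{equation}
If $Y=\Gamma_p(w)$, this holds because $Sf(2^j)^p\le d_j^p+2^p\sum_{k>j}b_k^p$. If $Y=\Lambda_p(w)$, then $f^*(2^{-i})=2^id_i$, so $Sf(2^j)\le\sum_{i>j}d_i$. For $i>j$,
\[
d_i\lesssim2^{j-i}d_j+\|2^{k-i}b_k\|_{\ell^p(j<k\le i)},
\]
and summing with the help of Lemma \ref{geom} gives (\ref{Sfj}).

Now let $y_k=2^{k/2}b_k$. For $i\le j$, (\ref{Sfj}) implies that
\[
2^{i/2}Sf(2^i)\lesssim\|2^{(k-i)/2}y_k\|_{\ell^p(k\le i)}+\|2^{(i-k)/2}y_k\|_{\ell^\kappa(i\le k\le j)}+2^{i/2}R_j.
\]
Square, sum over $0\le i\le j$, and apply Lemma \ref{geom} to $(y_k)_{k\le j}$. Since $\int_0^{2^j}(Sf)^2\le2\sum_{i\le j}2^iSf(2^i)^2$, this completes the proof.
\end{proof}

\begin{lem}\label{up}
For each finitely supported $b$ there is an $f\in L^1(\T)$ such that $\|f\|_Y\lesssim\|b/G\|_p$ and $Sf(2^j)\ge R_j/2$ for $j\ge0$.
\end{lem}
\begin{proof}
If $Y=\Lambda_p(w)$, take $f=\max_k2^kb_k\chi_{(0,2^{-k})}$. Bounding $f^p$ by the sum of the $p$th powers gives $\|f\|_Y\le\|b/G\|_p$. Also $f\ge2^kb_k$ on $(2^{-k-1},2^{-k})$, so $Sf(2^j)\ge\frac12\sum_{k\ge j}b_k$.

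If $Y=\Gamma_p(w)$, let $\psi(x)=\|(\min(1,2^kx)b_k)_k\|_p$, which is quasi-concave, and take $f=\tilde\psi'$. By (\ref{concave}), $Sf(2^j)\ge\psi(2^{-j})\ge R_j$ and
\[
\|f\|_Y^p\le2^p\int_0^\infty\psi(x)^pw(x)\,\frac{dx}{x^p}=2^p\|b/G\|_p^p.\qedhere
\]
\end{proof}

\section{Necessary Conditions}\label{NC}

In this section we prove the converse to (\ref{JTintro}). A function $a\in\D(f)$ behaves in one of two ways at each dyadic scale. Where it is at most a fixed multiple of $Sf$, a decreasing test function will dominate it. At each of the other scales we set aside an interval on which $(f^*)^2$ has the appropriate integral, and we use random signs to spread that mass over the required number of frequencies.

The first lemma deals with decreasing functions. It extends the estimate for characteristic functions in \cite[Lemma 3.1]{RS}. For the Fourier transform, a version with $\hat h^{**}$ in place of $\hat h^*$ appears in \cite[Section 3]{KRS}.

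\begin{lem}\label{monotone}
If $h\ge0$ is decreasing and integrable on $(0,1)$ and vanishes on $[1/2,1)$, then $\hat h^*(t)\ge Sh(t)/1600$ for all $t>0$.
\end{lem}
\begin{proof}
We may suppose that $h\ne0$ and that $h(x)=\mu((x,1/2])$ for a positive measure $\mu$ on $(0,1/2]$. Writing $\zeta=e^{-2\pi is}$, we have
\[
Sh(t)=\int\min(s,1/t)\,d\mu(s)\quad\text{and}\quad d_n:=2\pi in\hat h(n)=\int(1-\zeta^n)\,d\mu(s).
\]
Fix $N>1$ and let $r=1-1/N$. For $n\ge1$, $|1-\zeta^n|\le2\pi\max(n,N)\min(s,1/N)$. Also $nr^{n-1}\le1+r+\dots+r^{n-1}\le N$. Therefore
\begin{equation}\label{dn}
r^{n-1}|d_n|\le2\pi N\,Sh(N).
\end{equation}

Next we bound the sum of these terms from below. Since $\int s\,d\mu(s)<\infty$, we may sum under the integral sign to get
\[
\sum_{n=1}^\infty r^{n-1}d_n=N\int\frac{1-\zeta}{1-r\zeta}\,d\mu(s).
\]
The integrand lies in the closed first quadrant, because $0<s\le1/2$ and
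\[
(1-\zeta)(1-r\bar\zeta)=(1+r)(1-\cos2\pi s)+i(1-r)\sin2\pi s.
\]
As $|1-\zeta|\ge4s$ and $|1-r\zeta|\le1/N+|1-\zeta|$, its modulus is at least $\frac N2\min(s,1/N)$. Adding real and imaginary parts gives
\[
\sum_{n=1}^\infty r^{n-1}|d_n|\ge\frac{N^2}{2\sqrt2}Sh(N)\ge\frac{N^2}3Sh(N).
\]
Let $E=\{n\ge1:|\hat h(n)|>Sh(N)/(12\pi)\}$. Since $\sum nr^{n-1}=N^2$, the terms with $n\notin E$ contribute at most $N^2Sh(N)/6$ to this sum. By (\ref{dn}), $E$ must have at least $N/(12\pi)$ elements.

For $t\ge1$ take $N=40t$. Then $E$ has more than $t$ elements, so
\[
\hat h^*(t)\ge Sh(40t)/40\ge Sh(t)/1600.
\]
The case $t<1$ follows because $Sh$ is constant on $(0,1]$.
\end{proof}

The second lemma is an application of the Paley--Zygmund inequality; see \cite[Chapter 1]{Ka}.

\begin{lem}\label{signs}
Let $0\le h\in L^1(\T)$, let $L$ be a positive integer, and let $I_1,\dots,I_m$ be disjoint intervals of length at most $1/(18L)$. There are signs $\varepsilon_l=\pm1$ such that $g=\sum_l\varepsilon_lh\chi_{I_l}$ satisfies
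\[
|\hat g(n)|^2\ge\frac18\sum_{l=1}^m\bigg(\int_{I_l}h\bigg)^2
\]
for at least $L$ integers $n$.
\end{lem}
\begin{proof}
Choose the signs independently and uniformly at random, and fix $n$ with $|n|\le6L$. On $I_l$ the phase $2\pi nx$ is within $\pi/3$ of its value at the midpoint, so $c_l=\int_{I_l}h(x)e^{-2\pi inx}\,dx$ has modulus at least $\frac12\int_{I_l}h$. The random variable $Z=|\hat g(n)|^2$ has mean $\sum|c_l|^2$, and expanding $Z^2$ shows that $\mathbb EZ^2\le3(\mathbb EZ)^2$. By the Paley--Zygmund inequality, $Z\ge\frac12\mathbb EZ$ with probability at least $1/12$. Thus the expected number of $n$ that satisfy the conclusion is at least $(12L+1)/12>L$.
\end{proof}

To assemble the pieces we move their Fourier coefficients apart by modulation. This device comes from \cite[Lemma 3.4]{RS}. Here the frequencies are chosen inductively, so that there is no additive error.

\begin{lem}\label{assemble}
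Let $g_1,g_2,\dots$ be a finite or infinite sequence with $\sum\|g_j\|_{L^1(\T)}<\infty$. Suppose $|\hat g_j|\ge\eta_j>0$ on a finite, possibly empty, set $E_j\subset\Z$. Then there are integers $M_j$ such that $g(x)=\sum_je^{2\pi iM_jx}g_j(x)$ satisfies $|\hat g|\ge\eta_j/2$ on $E_j+M_j$ for every $j$.
\end{lem}
\begin{proof}
Suppose $M_l$ has been chosen for $l<j$. By the Riemann--Lebesgue lemma we can take $M_j$ so large that, for every $l<j$,
\begin{align*}
|\hat g_l(n-M_l)|&\le2^{-l-1}\eta_j,\quad n\in E_j+M_j,\\
|\hat g_j(n-M_j)|&\le2^{-j-1}\eta_l,\quad n\in E_l+M_l.
\end{align*}
We have $\hat g(n)=\sum_l\hat g_l(n-M_l)$. On $E_j+M_j$, the terms with $l\ne j$ contribute at most $\eta_j/2$.
\end{proof}

\begin{thm}\label{converse}
If $f\in L^1(\T)$ and $a\in\D(f)$, then there is a $g\in L^1(\T)$ such that
\[
g^*=f^*\quad\text{and}\quad\hat g^*(t)\ge2^{-16}a(t),\quad t>0.
\]
\end{thm}
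\begin{proof}
Let $h(x)=f^*(2x)$ for $0<x<1$. This function is decreasing, vanishes on $[1/2,1)$, and satisfies $Sh\ge Sf/2$. Thus $\bar a=a/2$ belongs to $\D(h)$. For $x>1/t$ we have $h^{**}(x)=Sh(t)/x+\frac1x\int_{1/t}^xh^*$. A change of variable and Hardy's inequality therefore give, for $t\ge1$,
\begin{equation}\label{split}
\|\bar a\|_{L^2(0,t)}\le\|Sh\|_{L^2(0,t)}=\|h^{**}\|_{L^2(1/t,\infty)}\le\sqrt t\,Sh(t)+2\|h\|_{L^2(1/t,1)}.
\end{equation}
For $j\ge0$ set $a_j=\bar a(2^j)$ and $m_j=2^ja_j^2/16$, and let
\[
J=\{j\ge0:a_j>8Sh(2^j)\}.
\]

If $j\notin J$ and $2^j\le t<2^{j+1}$, then $\bar a(t)\le8Sh(2^j)\le16Sh(t)$. If $t<1$, then $\bar a(t)\le Sh(t)$. For all these $t$, Lemma \ref{monotone} shows that
\begin{equation}\label{easy}
\hat h^*(t)\ge\bar a(t)/25600.
\end{equation}

Now suppose $j\in J$ and take $t=2^j$ in (\ref{split}). The first term on the right is at most $2^{j/2}a_j/8\le\frac18\|\bar a\|_{L^2(0,2^j)}$, so it can be absorbed on the left. It follows that
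\[
\sum_{i\le j}m_i\le\frac18\int_0^{2^j}\bar a^2\le\frac18\Big(\frac{16}7\Big)^2\int_{2^{-j}}^1h^2\le\int_{2^{-j}}^1h^2.
\]
Hence there is an $x_j\in[2^{-j},1/2]$ with $\int_{x_j}^{1/2}h^2=\sum_{i\in J,\,i\le j}m_i$. The points $x_j$, $j\in J$, are strictly decreasing. Together with $1/2$, they are the endpoints of disjoint intervals $\Delta_j$ that satisfy
\[
\Delta_j\subseteq(2^{-j},1/2)\quad\text{and}\quad\int_{\Delta_j}h^2=m_j.
\]
On $\Delta_j$ we have $h\le h(2^{-j})\le2^jSh(2^j)<2^ja_j/8$, and so $h^2\le2^jm_j/4$. In particular, $\Delta_j$ has length at least $4\cdot2^{-j}$. We may therefore divide it into intervals $I_1,\dots,I_m$, numbered from left to right, of a common length $\delta$ with $2^{-j}/72\le\delta\le2^{-j}/36$. The same bound on $h$ gives $\int_{I_1}h^2\le m_j/2$. Since $h$ is decreasing, $(\int_{I_l}h)^2\ge\delta\int_{I_{l+1}}h^2$ for $l<m$. Thus
\[
\sum_{l=1}^m\bigg(\int_{I_l}h\bigg)^2\ge\frac{\delta m_j}2\ge\frac{a_j^2}{2304}.
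\]
Lemma \ref{signs}, with $L=2^{j+1}$, provides a function $g_j$ such that $|g_j|=h\chi_{\Delta_j}$ almost everywhere and $|\hat g_j|\ge a_j/136$ on a set of $2^{j+1}$ integers.

Apply Lemma \ref{assemble} to the functions $g_j$, $j\in J$, together with the restriction of $h$ to the complement of $\bigcup\Delta_j$. To this last function we assign the empty set. The supports are disjoint, so the result is a function $k$ with $|k|=h$ almost everywhere and
\begin{equation}\label{hard}
\hat k^*(t)\ge a_j/272\ge\bar a(t)/272,\quad j\in J,\ 2^j\le t<2^{j+1}.
\end{equation}

Finally, extend $h$ and $k$ periodically and put
\[
g(x)=h(2x)+e^{2\pi ix}k(2x-\tfrac12).
\]
The two terms have disjoint supports, and $|g(x)|=f^*(4x\bmod1)$ almost everywhere. So $g^*=f^*$. Moreover, $\hat g(2n)=\hat h(n)$ and $\hat g(2n+1)=(-1)^n\hat k(n)$. By (\ref{easy}) and (\ref{hard}),
\[
\hat g^*\ge\max(\hat h^*,\hat k^*)\ge\bar a/25600\ge2^{-16}a.\qedhere
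\]
\end{proof}

\begin{rem}\rm
Let $\mathcal N$ be any order-preserving, positively homogeneous functional on the non-negative decreasing functions, and let $\mathcal M$ be any functional at all. If $\mathcal N(\hat f^*)\le\mathcal M(f^*)$ for all $f\in L^1(\T)$, then Theorem \ref{converse} shows that $\mathcal N(a)\le2^{16}\mathcal M(f^*)$ for all $a\in\D(f)$. Thus every inequality of this form follows, up to an absolute constant, from (\ref{JTintro}).
\end{rem}

\section{Main Results}\label{WC}

Let $\mathcal T$ be the class of sublinear operators that take functions on a probability space to functions on a $\sigma$-finite measure space and are bounded from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$. The Fourier coefficient map is in $\mathcal T$. We use the theorem of \cite{JT} in the following form. The passage from $(Tf)^*$ to $(Tf)^{**}$ is by Hardy's inequality, as in \cite[Proposition 4.1]{RS}.

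\begin{prop}\label{JT}
Let $T$ be a sublinear operator between $\sigma$-finite measure spaces that is bounded from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$. There is a constant $D_T$ such that $(Tf)^{**}\in\D(D_Tf)$ for all $f\in L^1$. For the Fourier coefficient map and the Fourier transform, $D_T$ may be taken to be an absolute constant $D$.
\end{prop}

Let $C_\Gamma$ and $C_\Lambda$ be the least constants, finite or infinite, such that
\[
\|\hat f\|_{\Gamma_q(u)}\le C_\Gamma\|f\|_Y\quad\text{and}\quad\|\hat f\|_{\Lambda_q(u)}\le C_\Lambda\|f\|_Y
\]
for all $f\in L^1(\T)$. We compare them with
\[
C_*=\sup\{\|a\|_{q,u}:a\in\D(f),\ f\in L^1(\T),\ \|f\|_Y\le1\}.
\]

\begin{prop}\label{reduce}
We have $2^{-16}C_*\le C_\Lambda\le C_\Gamma\le DC_*$. Moreover, $\|Tf\|_{\Gamma_q(u)}\le D_TC_*\|f\|_Y$ for every $T\in\mathcal T$ and $f\in L^1$.
\end{prop}
\begin{proof}
The first inequality follows from Theorem \ref{converse}, and the second from $\hat f^*\le\hat f^{**}$. The remaining statements follow from Proposition \ref{JT}, since an integrable function on a probability space is equimeasurable with one on $\T$.
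\end{proof}

It remains to compute $C_*$, and we do this first in dyadic terms. Let $u_0=\int_0^1u$ and $u_j=\int_{2^{j-1}}^{2^j}u$ for $j\ge1$. For $j\ge0$ define $U_j=U(2^j)$ and
\[
H_j=\|G_k\|_{\ell^{p_1}(k\ge j)},\quad P_j=\|2^{k/2}G_k\|_{\ell^{p_2}(k\le j)},\quad Q_j=\|2^{-i/2}u_i^{1/q}\|_{\ell^{q_2}(i\ge j)}.
\]
A bracket whose arguments carry the subscript $j$ is taken over $j\ge0$.

\begin{prop}\label{dyadic}
$C_*\approx[U_j^{1/q},H_j]+[P_j,Q_j]$.
\end{prop}
\begin{proof}
Let $C_1$ and $C_2$ be the least constants such that
\[
\|(u_j^{1/q}R_j)_j\|_q\le C_1\|b/G\|_p\quad\text{and}\quad\|(2^{-j/2}u_j^{1/q}z_j)_j\|_q\le C_2\|b/G\|_p
\]
for all $b\ge0$ and all $z\ge0$ satisfying
\begin{equation}\label{zT}
\|z_i\|_{\ell^2(i\le j)}\le T_j,\quad j\ge0.
\end{equation}
By monotone convergence, these are the increasing limits of the constants obtained by restricting $b$ and $z$ to $\{0,\dots,n\}$. For the restricted inequalities we use Lemma \ref{hardy} with $x=b/G$. For the first, reverse the order of the indices and take $\sigma_k=G_k$, $\tau_j=u_j^{1/q}$, $r=\kappa$ and $s=\infty$. For the second, take $\sigma_k=2^{k/2}G_k$, $\tau_j=2^{-j/2}u_j^{1/q}$ and $r=s=2$. Letting $n\to\infty$, we get
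\[
C_1\approx[U_j^{1/q},H_j]\quad\text{and}\quad C_2\approx[P_j,Q_j].
\]
So we have to show that $C_*\approx C_1+C_2$.

Suppose $a\in\D(f)$ and $\|f\|_Y\le1$, and let $b$ be given by Lemma \ref{down}. Put $a_0=a(0+)$ and $a_j=a(2^{j-1})$ for $j\ge1$, so that $\|a\|_{q,u}^q\le\sum_ju_ja_j^q$. We have
\[
\sum_{i\le j}2^ia_i^2\le Sf(1)^2+4\int_0^{2^j}a^2\le5\int_0^{2^j}(Sf)^2.
\]
Hence there is a constant $M$, depending only on $p$, such that
\begin{equation}\label{aRT}
\|2^{i/2}a_i\|_{\ell^2(i\le j)}\le M(2^{j/2}R_j+T_j),\quad j\ge0.
\end{equation}
Let $z_j=2^{j/2}a_j/(2M)$ if $a_j>2MR_j$, and let $z_j=0$ otherwise. When $z_j\ne0$, the term $M2^{j/2}R_j$ is less than half the left side of (\ref{aRT}), so (\ref{zT}) holds for that $j$. Since $T_j$ is increasing, (\ref{zT}) then holds for all $j$. But $a_j\le2M(R_j+2^{-j/2}z_j)$ for every $j$, and so
\[
\|a\|_{q,u}\lesssim(C_1+C_2)\|b/G\|_p\lesssim C_1+C_2.
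\]

For the reverse estimate, let $b$ be finitely supported and let $f$ be given by Lemma \ref{up}. Since $Sf\in\D(f)$,
\[
\|(u_j^{1/q}R_j)_j\|_q\le2\|Sf\|_{q,u}\le2C_*\|f\|_Y\lesssim C_*\|b/G\|_p.
\]
Thus $C_1\lesssim C_*$. Next, suppose $z$ is finitely supported and satisfies (\ref{zT}). Put
\[
a=\max_j2^{-j/2}z_j\chi_{(0,2^j]}\quad\text{and}\quad K(t)=\int_0^t(Sf)^2.
\]
As $b_k\le R_k\le2Sf(2^k)$, we have $\sum_{i\le j}z_i^2\le T_j^2\le8K(2^j)$. Since $K(t)$ is increasing and $K(t)/t$ is decreasing,
\[
\int_0^ta^2\le\sum_{2^j\le t}z_j^2+t\sup_{2^j>t}2^{-j}z_j^2\le16K(t).
\]
That is, $a\in\D(4f)$. Therefore
\[
\|(2^{-j/2}u_j^{1/q}z_j)_j\|_q\le\|a\|_{q,u}\le4C_*\|f\|_Y\lesssim C_*\|b/G\|_p,
\]
and $C_2\lesssim C_*$.
\end{proof}

Now we state the characterization in terms of integrals. Let $L^r_*(I)$ denote the $L^r$ space of an interval $I$ with respect to the measure $ds/s$. Set
\begin{equation}\label{Gdef}
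G(t)=\frac1{t\varphi(1/t)}\ \text{ for }t\ge1,\qquad G(t)=0\ \text{ for }0<t<1,
\end{equation}
and for $t>0$ define
\begin{align*}
H(t)&=\|G\|_{L^{p_1}_*(t,\infty)},\\
P(t)&=\|s^{1/2}G(s)\|_{L^{p_2}_*(0,t)},\\
Q(t)&=\bigg\|s^{-1/2}\bigg(\int_t^su\bigg)^{1/q}\bigg\|_{L^{q_2}_*(t,\infty)}.
\end{align*}
Here $p_1=p/(p-1)$ if $Y=\Lambda_p(w)$ and $p>1$; $p_2=2p/(p-2)$ if $p>2$; and $q_2=2q/(2-q)$ if $q<2$. In all other cases these exponents are infinite. For $Y=\Gamma_p(w)$ we have simply $H(t)=G(\max(t,1))$.

\begin{thm}\label{main}
Let $0<p,q<\infty$, let $Y$ be $\Gamma_p(w)$ or $\Lambda_p(w)$, and let $u,w\in L^+$ satisfy (\ref{nondeg}). If $p\le q$, put
\[
B=\sup_{t>0}U(t)^{1/q}H(t)+\sup_{t>0}P(t)Q(t).
\]
If $q<p$, put $1/\rho=1/q-1/p$ and
\[
B=\bigg(\int_0^\infty H(t)^\rho U(t)^{\rho/p}u(t)\,dt\bigg)^{1/\rho}+\bigg(\int_0^\infty Q^\rho\,d(P^\rho)\bigg)^{1/\rho}.
\]
The following are equivalent.
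\begin{enumerate}
\item For each $T\in\mathcal T$ there is a finite $C$ such that $\|Tf\|_{\Gamma_q(u)}\le C\|f\|_Y$ for all $f\in L^1$.
\item There is a finite $C$ such that $\|\hat f\|_{\Gamma_q(u)}\le C\|f\|_Y$ for all $f\in L^1(\T)$.
\item There is a finite $C$ such that $\|\hat f\|_{\Lambda_q(u)}\le C\|f\|_Y$ for all $f\in L^1(\T)$.
\item $B<\infty$.
\end{enumerate}
Moreover, the best constants in {\rm(2)} and {\rm(3)} satisfy $C_\Gamma\approx C_\Lambda\approx B$, with constants depending only on $p$ and $q$.
\end{thm}
\begin{proof}
The functions $H$ and $Q$ are decreasing and, by monotone convergence, right continuous. So (\ref{stieltjes}) gives $B\approx[U^{1/q},H]+[P,Q]$. In view of Proposition \ref{reduce}, it is enough to prove that
\begin{equation}\label{goal}
C_*\approx[U^{1/q},H]+[P,Q].
\end{equation}

Since $tG(t)$ is increasing, $G_k/2\le G(t)\le2G_{k+1}$ on $[2^k,2^{k+1}]$. It follows that, for $j\ge0$,
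\begin{equation}\label{HP}
H_j\lesssim H(2^j)\lesssim H_{j+1}\le H_j\quad\text{and}\quad P(2^j)\lesssim P_j\lesssim P(2^{j+1}).
\end{equation}
We also have
\begin{equation}\label{Qj}
Q(2^j)\approx Q_{j+1},\quad j\ge0.
\end{equation}
To see this, let $i>j$ and consider $s^{-1/2}(\int_{2^j}^su)^{1/q}$. On $[2^i,2^{i+1}]$ it is at least $2^{-(i+1)/2}u_i^{1/q}$. On $[2^{i-1},2^i]$ it is at most
\[
\sqrt2\,\big\|2^{(l-i)/2}\,2^{-l/2}u_l^{1/q}\big\|_{\ell^q(j<l\le i)}.
\]
Now (\ref{Qj}) follows from Lemma \ref{geom}.

If $2^{j-1}<t\le2^j$ with $j\ge1$, then $U(t)\le U_j$, $H(t)\lesssim H_j$, $P(t)\lesssim P_j$ and $Q(t)\lesssim Q_j$. If $t\le1$, then $U(t)\le U_0$, $H(t)\lesssim H_0$ and $P(t)=0$. So Proposition \ref{dyadic} shows that the right side of (\ref{goal}) is at most a multiple of $C_*$.

For the other direction, replace $u$ by $\tilde u(t)=4u(4t)$, and mark the corresponding quantities with a tilde. For decreasing $a$ we have $\|a\|_{q,u}\le\|a\|_{q,\tilde u}$, so
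\[
C_*\le\tilde C_*\lesssim[U_{j+2}^{1/q},H_j]+[P_j,\tilde Q_j].
\]
By (\ref{HP}), $H_j\lesssim H(2^{j+2})$, so the first bracket is at most a multiple of $[U^{1/q},H]$. For $j\ge1$ we have $P_j\lesssim P(2^{j+1})$ and $\tilde Q_j=2Q_{j+2}\lesssim Q(2^{j+1})$. Hence $[P_j,\tilde Q_j]\lesssim P_0\tilde Q_0+[P,Q]$. Finally, $\tilde Q_0\lesssim U(4)^{1/q}+Q(4)$ and $P_0=G_0\lesssim\min(H(4),P(4))$, so
\[
P_0\tilde Q_0\lesssim U(4)^{1/q}H(4)+P(4)Q(4)\le[U^{1/q},H]+[P,Q].
\]
This proves (\ref{goal}).
\end{proof}

When a power of the target is normable, the equivalence of the Fourier inequality with the same inequality for all $T\in\mathcal T$ is due to Saucedo and Tikhonov \cite{ST}. For small $p$, the two terms of $B$ merge into one.

\begin{cor}\label{smallp}
Suppose that $Y=\Gamma_p(w)$ and $p\le\min(2,q)$, or that $Y=\Lambda_p(w)$ and $p\le\min(1,q)$. Then
\[
C_\Gamma\approx C_\Lambda\approx\sup_{x\ge1}\frac{\|y^{-1/2}U(y)^{1/q}\|_{L^{q_2}_*(x,\infty)}}{\sqrt x\,\varphi(1/x)}.
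\]
\end{cor}
\begin{proof}
Here $p_1=p_2=\rho=\infty$. The function $G$ is continuous on $[1,\infty)$, $U$ is continuous and increasing, and $Q$ is right continuous and decreasing. Therefore
\[
B=\sup_{x\ge1}G(x)U(x)^{1/q}+\sup_{x\ge1}\sqrt x\,G(x)Q(x).
\]
Writing $U(y)=U(x)+\int_x^yu$, we see that
\[
\|y^{-1/2}U(y)^{1/q}\|_{L^{q_2}_*(x,\infty)}\approx x^{-1/2}U(x)^{1/q}+Q(x),
\]
and the result follows.
\end{proof}

For $q\ge2$ this is condition (\ref{simple}). Its case $q=2$ is \cite[Theorem 4.6]{RS}.

We end the section by transferring Theorem \ref{main} to the Fourier transform, $\F f(\xi)=\int_{\R^n}e^{-2\pi ix\cdot\xi}f(x)\,dx$. The only change in the conditions is that $G$ is no longer cut off at $1$.

\begin{thm}\label{Rn}
Let $0<p,q<\infty$ and let $Y$ be $\Gamma_p(w)$ or $\Lambda_p(w)$ over $\R^n$. Suppose that $U(t)<\infty$ and $0<\varphi(t)<\infty$ for all $t>0$. Define $H$, $P$ and $Q$ as above, but with $G(t)=1/(t\varphi(1/t))$ for all $t>0$. If $X$ is $\Gamma_q(u)$ or $\Lambda_q(u)$, then the best constant in
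\[
\|\F f\|_X\le C\|f\|_Y,\quad f\in L^1(\R^n),
\]
satisfies $C\approx[U^{1/q},H]+[P,Q]$, with constants depending only on $p$, $q$ and $n$.
\end{thm}
\begin{proof}
Let $E=[U^{1/q},H]+[P,Q]$, and let $E_\lambda$ be the same expression with $G$ replaced by $G\chi_{[1/\lambda,\infty)}$. Then $E_\lambda$ increases to $E$ as $\lambda\to\infty$. Replace $u$ and $w$ by $u(t/\lambda)/\lambda$ and $\lambda w(\lambda t)$. Changes of variable show that this turns $E_1$ into $E_\lambda/\lambda$. The dilation $f\mapsto f(\lambda^{1/n}\,\cdot)$ shows that it turns $C$ into $C/\lambda$.

Suppose $f\in L^1(\R^n)$ vanishes outside a set of measure $1$. Then $f$ is equimeasurable with a function on $\T$, so Proposition \ref{JT} and (\ref{goal}) give
\[
\|\F f\|_X\le\|\F f\|_{\Gamma_q(u)}\lesssim E_1\|f\|_Y.
\]
By rescaling, $\|\F f\|_X\lesssim E\|f\|_Y$ whenever $f$ has bounded support. For general $f\in L^1(\R^n)$, the transforms of the restrictions of $f$ to large balls converge uniformly to $\F f$, and Fatou's lemma gives $C\lesssim E$.

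For the converse, let $g\in L^1(\T)$ and put $g_N(x)=g(Nx_1)\chi_{[0,1]^n}(x)$ for positive integers $N$. Then $g_N^*=g^*$. Let $e_1=(1,0,\dots,0)$ and fix $m\in\Z$. Splitting the integral in $x_1$ into intervals of length $1/N$ shows that, as $N\to\infty$,
\[
\F g_N(Nme_1+\theta)\to\hat g(m)\int_{[0,1]^n}e^{-2\pi i\theta\cdot x}\,dx
\]
uniformly for $\theta\in(-\frac12,\frac12)^n$. The last integral has modulus at least $(2/\pi)^n$. The cubes $Nme_1+(-\frac12,\frac12)^n$, $m\in\Z$, are disjoint and have measure $1$. Therefore
\[
\liminf_{N\to\infty}(\F g_N)^*(t)\ge(2/\pi)^n\hat g^*(t),\quad t>0,
\]
and Fatou's lemma gives $\|\hat g\|_{\Lambda_q(u)}\le(\pi/2)^nC\|g\|_Y$. By Theorem \ref{main}, $E_1\lesssim C$. Rescaling gives $E_\lambda\lesssim C$ for every $\lambda$, and so $E\lesssim C$.
\end{proof}

\section{Applications}\label{App}

We return to the circle and use the dyadic form of the conditions, Proposition \ref{dyadic}. The first example is $L\log L=\Gamma_1(\chi_{(0,1)})$. For this space, \cite[Theorem 5.1]{RS} gives a sufficient condition when $q\ge2$ and proves it necessary when $q=2$.

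\begin{thm}
Let $0<q<\infty$ and suppose $U(t)<\infty$ for all $t$. The Fourier coefficient map is bounded from $L\log L$ to $\Gamma_q(u)$, or equivalently to $\Lambda_q(u)$, if and only if
\begin{align*}
\sup_{t\ge1}\frac{U(t)}{(1+\log t)^q}&<\infty,\quad\text{when }q\ge1;\\
\int_1^\infty\bigg(\frac{U(t)}{1+\log t}\bigg)^{q/(1-q)}u(t)\,dt&<\infty,\quad\text{when }q<1.
\end{align*}
\end{thm}
\begin{proof}
Here $p=1$ and $H(t)=G(t)=1/(1+\log t)$ for $t\ge1$. So the stated conditions say that $[U^{1/q},H]<\infty$, or equivalently that $[U_j^{1/q},H_j]<\infty$. It is enough to check that this bracket dominates the other one. We have $P_j\approx2^{j/2}H_j$, and $P_j\lesssim2^{(j-i)/4}P_i$ for $j\le i$. By Lemma \ref{geom},
\[
[P_j,Q_j]\le\|(P_jQ_j)_j\|_\rho\lesssim\|(u_j^{1/q}H_j)_j\|_\rho\le[U_j^{1/q},H_j].
\]
For finite $\rho$, the last step uses $u_j^{\rho/q}\le U_j^{\rho/q}-U_{j-1}^{\rho/q}$, with $U_{-1}=0$.
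\end{proof}

The second bracket becomes decisive near $L^2$. The Lorentz--Zygmund spaces $L^{2,p}(\log L)^\alpha$ on $\T$ and $\ell^{2,q}(\log\ell)^\beta$ on $\Z$ are $\Lambda_p(w)$ and $\Lambda_q(u)$, where
\[
w(t)=t^{p/2-1}(1+|\log t|)^{\alpha p}\chi_{(0,1)}(t)\quad\text{and}\quad u(t)=t^{q/2-1}(1+|\log t|)^{\beta q}.
\]
The necessary conditions $\beta\le0$ and $\beta\le\alpha$ were found in \cite[Theorem 5.3]{RS}. Upper estimates for Fourier coefficients in spaces close to $L^2$ have been obtained by limiting interpolation, for instance in \cite{Do}, and the optimal rearrangement-invariant target for $L^{2,p}$, $p>2$, is identified in \cite{ST}. Proposition \ref{dyadic} gives the exact range of parameters.

\begin{thm}\label{LZ}
Let $0<p,q<\infty$ and $\alpha,\beta\in\R$, and put
\[
\delta=\alpha-\beta-\max(\tfrac12-\tfrac1p,0)-\max(\tfrac1q-\tfrac12,0).
\]
The Fourier coefficient map is bounded from $L^{2,p}(\log L)^\alpha$ to $\ell^{2,q}(\log\ell)^\beta$ if and only if one of the following holds.
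\begin{enumerate}
\item $\beta<\min(\frac12-\frac1q,0)$, and either $\delta>0$, or $\delta=0$ and $p\le q$.
\item $\beta=0$, $q\ge2$, and either $\delta>0$, or $\delta=0$ and $p\le2$.
\end{enumerate}
\end{thm}
\begin{proof}
In this proof the constants may depend on $\alpha$ and $\beta$. We have
\[
2^{j/2}H_j\approx2^{j/2}G_j\approx(j+1)^{-\alpha}\quad\text{and}\quad2^{-j/2}U_j^{1/q}\approx2^{-j/2}u_j^{1/q}\approx(j+1)^\beta.
\]
Thus $[U_j^{1/q},H_j]\lesssim\|((j+1)^{\beta-\alpha})_j\|_\rho$. Since $1/p_2+1/q_2\ge1/\rho$, this is finite in both (1) and (2). It remains to show that $[P_j,Q_j]$ is finite in exactly these two cases.

For this bracket to be finite we need $Q_0<\infty$. That means either $\beta<-1/q_2$, or $\beta=0$ and $q\ge2$. In both situations $Q_j\approx(j+1)^{\beta+1/q_2}$.

If $\beta=0$ and $q\ge2$, then $[P_j,Q_j]\approx\|((k+1)^{-\alpha})_k\|_{p_2}$. This is finite precisely under the conditions in (2).

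Suppose $\beta<-1/q_2$. If $\alpha\ge1/p_2$, then $\delta>0$. In this case $P_j$ grows at most like a power of $\log j$ while $Q_j$ decays like a power of $j$, so the bracket is finite. If $\alpha<1/p_2$, then $P_j\approx(j+1)^{1/p_2-\alpha}$ and $P_jQ_j\approx(j+1)^{-\delta}$. When $p\le q$, the bracket is finite if and only if $\delta\ge0$. When $q<p$, its $\rho$th power is comparable to $\sum_j(j+1)^{-\delta\rho-1}$, which is finite if and only if $\delta>0$. This gives (1).
\end{proof}

\begin{rem}\rm
The criterion of \cite[Theorem 4.5]{RS} does not itself extend to $p>2$. Its finiteness amounts to testing the definition of $C_*$ on characteristic functions $f$ only. Take $\alpha=\beta=0$ and $2<p\le q$, so that $\Gamma_p(w)=\Lambda_p(w)=L^{2,p}$. If $f=\chi_{(0,x)}$ and $a\in\D(f)$, then
\[
\|a\|_{q,u}\lesssim\|a\|_{L^2}\le\|Sf\|_{L^2}=\sqrt{2x}\approx\|f\|_{\Gamma_p(w)}.
\]
So that criterion is satisfied, while Theorem \ref{LZ} shows that the Fourier inequality fails.
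\end{rem}

\end{document}
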